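\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Nonlocal parabolic equations with anisotropic growth]
{Local H\"older regularity for nonlocal parabolic equations with anisotropic nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally bounded weak solutions to nonlocal parabolic equations with measurable coefficients are shown to be H\"older continuous when the order and the growth depend on the direction of the jump in a merely measurable way. The result covers the evolution by sums of one-dimensional fractional $p_i$-Laplacians of orders $s_i$, for all $p_i>1$ and $s_i\in(0,1)$, as well as variable powers, Orlicz growth and double phase growth. We also obtain a Liouville theorem.
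\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the interior continuity of weak solutions to
\begin{equation}\label{PDE}
\partial_tu+\mathrm{P.V.}\int_{\R^n}a(x,h,t)\,\frac{G(x,h,|\delta_hu|)}{\delta_hu}\,d\nu(h)=f\quad\text{in }\ \Omega\times I .
\end{equation}
Here $\Omega\subset\R^n$ is open, $I$ is an open interval, $\delta_hu(x,t)=u(x,t)-u(x+h,t)$, and $a$ is a measurable coefficient. In polar coordinates $d\nu(r\theta)=r^{-1}dr\,d\mu(\theta)$, where $\mu$ is a finite measure on the unit sphere $\Sp$. The function $G$ encodes both the order and the growth. If $\mu$ is the surface measure, $a\equiv1$ and $G(x,h,\xi)=(\xi/|h|^s)^p$, then \eqref{PDE} is the fractional $p$-Laplace evolution. Our aim is to prove H\"older continuity with no regularity of $\mu$, and no regularity of $G$ in the direction $h/|h|$.

For kernels comparable to that of the fractional Laplacian, H\"older estimates were proved by Kassmann \cite{Ka} in the elliptic case, and by Caffarelli, Chan and Vasseur \cite{CCV} and Felsinger and Kassmann \cite{FK} in the parabolic case. Elliptic equations with $p$-growth were treated by Di Castro, Kuusi and Palatucci \cite{DKP} and Cozzi \cite{Co}. Parabolic ones were treated by Liao \cite{Li1} and Adimurthi, Prasad and Tewary \cite{APT}; see also \cite{BK,Li2,KWZ}.

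The theory for nonstandard growth is mostly elliptic. Ok \cite{Ok} proved H\"older continuity for a variable order and a variable exponent that are log-H\"older continuous on the diagonal; see also \cite{CK2}. We refer to \cite{BKO,CKW1} for Orlicz growth, to \cite{DP,BOS} for double phase growth, and to \cite{GKS} for a class of parabolic double phase equations. Recently Schleef \cite{Sc} combined Orlicz growth with singular jump measures, extending the linear theory of \cite{DK}. His equations are elliptic, with one order and one Young function for all jumps.

Our guiding example has a different order and a different growth in each direction:
\begin{equation}\label{axes}
\partial_tu+\sum_{i=1}^n\mathrm{P.V.}\int_{\R}a(x,re_i,t)\frac{|\delta_{re_i}u|^{p_i-2}\delta_{re_i}u}{|r|^{1+s_ip_i}}\,dr=f .
\end{equation}
The spatial operator with $a\equiv1$ was studied variationally in \cite{CKW2}. H\"older estimates are known when all $p_i=2$ \cite{CKa,CKaW}, and for stationary solutions when all $p_i$ coincide \cite{CK1}. We know of no continuity result for the evolution \eqref{axes} with measurable coefficients and unequal $p_i$. Its local counterpart is $\partial_tu=\sum_i\partial_i(a_i|\partial_iu|^{p_i-2}\partial_iu)$, for which the continuity problem has a long history; see \cite{DGV2} and the survey \cite{MV}.

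The difficulty is geometric. At oscillation $\omega$ and time scale $\tau$, the natural box for \eqref{axes} has sides $r_i$ given by $r_i^{s_ip_i}=\tau\omega^{p_i-2}$. Its shape changes without bound as $\omega$ decreases. The usual proofs make a level set small by passing to a much lower level, and this gives information in the wrong cylinder for De Giorgi's iteration. Moreover, \eqref{axes} may be singular in some directions and degenerate in others, and for \eqref{PDE} there are no preferred axes at all.

We start from the idea of \cite{Ok}: variable powers need only be frozen near the diagonal, one scale at a time, and after giving up some differentiability one needs only inequalities with constant powers. We freeze each direction separately, and we lower all directions to the common exponent $1$ (Lemma~\ref{lemSP}). Three steps then replace the logarithmic estimate of \cite{Ok}. First, balls are replaced by ellipsoids of almost least volume among those of given energy, in the spirit of John \cite{Jo} and Lewis \cite{Le}. Second, at a fixed level, we find a small cylinder reaching the final time on which $u$ stays away from one of its extreme values. This is related to the clustering lemma of \cite{DGV1}. Third, finitely many jumps carry this pointwise bound to the center. In that step level sets decay exponentially, which outweighs every polynomial loss caused by unequal exponents.

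Truncation by a barrier and the use of the mixed term in the energy inequality go back to \cite{CCV}; see also \cite{Co,Li1}. Absorbing the tail into a function of time is taken from \cite{KW,Li2}.

\subsection{Main results}
We assume that $\mu$ is a finite even Borel measure that is not concentrated on a hyperplane. Thus, for some $\kappa_0\in(0,1)$,
\begin{equation}\label{mu}
\mu(\Sp)\le\kappa_0^{-1},\qquad \mu(\{\theta:|e\cdot\theta|\ge\kappa_0\})\ge\kappa_0\quad\text{for all }e\in\Sp .
\end{equation}
The functions $a$ and $G\ge0$ are Borel and \emph{symmetric}, that is, invariant under $(x,h)\mapsto(x+h,-h)$, and $\Lambda^{-1}\le a\le\Lambda$. On compact subsets of $\R^n\times(\R^n\setminus\{0\})$, the function $G(\cdot,\cdot,1)$ lies between positive constants. For some $1<p^-\le p^+<\infty$,
\begin{equation}\label{G1}
\lambda^{p^+}G(x,h,\xi)\le G(x,h,\lambda\xi)\le\lambda^{p^-}G(x,h,\xi)\qquad(0\le\lambda\le1,\ \xi\ge0).
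\end{equation}
The remaining assumptions concern short jumps only. There are $0<s^-\le s^+<1$, $\vartheta\in(0,1]$ and $L\ge1$ such that, whenever
\[
x\in\Omega,\qquad 4|h|^\vartheta<\min\{1,\dist(x,\partial\Omega)\},\qquad |h|^\vartheta\le\xi\le1,
\]
we have
\begin{align}
L^{-1}G(x,\lambda h,\lambda^{s^+}\xi)\le G(x,h,\xi)&\le L\,G(x,\lambda h,\lambda^{s^-}\xi)&&\text{for }0<\lambda\le1,\label{G2}\\
G(x,z,\xi)&\le L\,G(x,h,\xi)&&\text{for }|z|=|h|^\vartheta,\label{G3}\\
G(x+z,h,\xi)&\le L\,G(x,h,\xi)&&\text{for }|z|\le|h|^\vartheta.\label{G4}
\end{align}
Condition \eqref{G2} says that the order along each ray lies between $s^-$ and $s^+$. Condition \eqref{G3} makes $\vartheta$ an index of anisotropy. The continuity assumption \eqref{G4} compares a jump only with its translates.

Put $g(x,h,\xi)=G(x,h,\xi)/\xi$, with $g(x,h,0)=0$. For open $U$ let $\mathcal D_U=\{(x,h):x,x+h\in U\}$ and
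\[
\varrho(v;U)=\iint_{\mathcal D_U}G(x,h,|\delta_hv|)\,d\nu\,dx,
\]
\[
\mathcal E_U(v,\varphi)=\frac12\iint_{\mathcal D_U}a\,g(x,h,|\delta_hv|)\sgn(\delta_hv)\,\delta_h\varphi\,d\nu\,dx .
\]
Suprema, infima and oscillations of $u$, $f$ and related functions are essential ones. Fix $q\in(1,\infty]$ and $f\in L^q_{\rm loc}(I;L^\infty_{\rm loc}(\Omega))$. A measurable $u:\R^n\times I\to\R$ in $L^\infty_{\rm loc}(\Omega\times I)$ is a \emph{locally bounded weak solution} to \eqref{PDE} if the following two conditions hold. First, for all open $V\Subset\Omega$ and $r>0$, we have $\varrho(u;V)\in L^1_{\rm loc}(I)$ and
\begin{equation}\label{tail}
T(t;V,r):=\sup_{x\in V}\int_{\{|h|\ge r\}}g(x,h,|\delta_hu(x,t)|)\,d\nu(h)\in L^q_{\rm loc}(I).
\end{equation}
Second,
\begin{equation}\label{weak}
-\iint u\,\partial_t\varphi\,dx\,dt+\int_I\mathcal E_{\R^n}(u,\varphi)\,dt=\iint f\varphi\,dx\,dt
\end{equation}
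whenever $\varphi$ and $\partial_t\varphi$ are bounded and, for some open $V\Subset\Omega$, $\varphi$ has compact support in $V\times I$ and $\int_I\varrho(\varphi;V)\,dt<\infty$.

We call $n,s^\pm,p^\pm,\vartheta,L,\Lambda,\kappa_0$ the \emph{data}.

\begin{theorem}\label{mainthm}
Under the above assumptions, every locally bounded weak solution to \eqref{PDE} has a representative in $C^{0,\alpha}_{\rm loc}(\Omega\times I)$, where $\alpha\in(0,1)$ depends only on the data and $q$.
\end{theorem}

\begin{corollary}\label{cor}
For every $\mu$ and $a$ as above, Theorem~\ref{mainthm} applies in the following cases.
\begin{itemize}
\item[(a)] $G=(\xi/|h|^{s(x,x+h)})^{p(x,x+h)}$. Here $s(x,y)\in[s^-,s^+]$ and $p(x,y)\in[p^-,p^+]$ are Borel and symmetric in $x,y$, and
\begin{equation}\label{LH}
|s(x,y)-s(x',y')|+|p(x,y)-p(x',y')|\le\frac{c_{LH}}{\ln(1/r)}
\end{equation}
whenever the four points lie in a ball of radius $r\le\frac12$ contained in $\Omega$, and the vectors $y-x$ and $y'-x'$ are nonzero and parallel.
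\item[(b)] $G=\phi(\theta,\xi/|h|^{s(\theta)})$ with $\theta=h/|h|$. Here $s(\theta)\in[s^-,s^+]$ and $\phi$ are Borel and even in $\theta$, $\phi(\theta,\cdot)$ satisfies \eqref{G1}, and $\phi(\cdot,1)$ lies between positive constants.
\item[(c)] $G=(\xi/|h|^{s_1})^{p_1}+b(x,x+h)(\xi/|h|^{s_2})^{p_2}$. Here $s_1,s_2\in(0,1)$, $1<p_1\le p_2$, the function $b(x,y)=b(y,x)\ge0$ is bounded and $\alpha_b$-H\"older continuous, and $s_2p_2\le s_1p_1+\alpha_b$.
\end{itemize}
In particular, locally bounded weak solutions to \eqref{axes} are locally H\"older continuous for all $p_i\in(1,\infty)$ and all $s_i\in(0,1)$.
\end{corollary}

\begin{theorem}\label{liouville}
Let $G$ be as in Corollary~\ref{cor}(b) and $f=0$. Then every bounded weak solution to \eqref{PDE} in $\R^n\times(-\infty,0)$ is constant.
\end{theorem}

\begin{remark}
In \cite{Ok}, the measure $\mu$ is the surface measure and \eqref{LH} is required for all pairs of jumps. Case (a) allows arbitrary measurable functions of the direction, which are in general discontinuous at every point of the diagonal. Some restriction on the dependence on $x$ is needed even for linear equations \cite{BBCK}. Condition \eqref{mu} is necessary: if $\mu$ is concentrated on $e^\perp$, every bounded function of $e\cdot x$ solves the homogeneous equation.
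\end{remark}

\begin{remark}
In cases (a)--(c), condition \eqref{tail} holds whenever $u$ is globally bounded. Local boundedness is a hypothesis, as in \cite{Li1,Sc}. Our constants degenerate as $s^+\to1$, and we make no claim about local equations.
\end{remark}

Section~\ref{sec2} contains the functional inequalities, and Section~\ref{sec3} constructs the ellipsoids. Energy estimates are derived in Section~\ref{sec4} and pointwise lower bounds in Section~\ref{sec5}. The main results are proved in Section~\ref{sec6}.

\section{\bf Preliminaries}\label{sec2}

\subsection{Notation and normalized equations}
We write $B_r=B_r(0)$. Constants $c\ge1$ depend only on the data; further dependence of constants $C$ is indicated where they occur. The measure $d\nu\,dx$ is invariant under $(x,h)\mapsto(x+h,-h)$. By Fubini's theorem, changing $v$ on a Lebesgue null set changes $\delta_hv$ only on a null set of this measure.

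We often omit the arguments $(x,h)$. By \eqref{G1}, $g$ is increasing in $\xi$, and
\begin{equation}\label{young}
g(\xi)\xi'\le G(\xi)+G(\xi'),\qquad 2^{-p^+}G(\xi)\le\int_0^\xi g\le G(\xi).
\end{equation}
So $G$ is comparable to a convex function and satisfies Jensen's inequality up to a constant.

Let $V\subset U$ be open, with $V$ bounded, and let $J$ be a bounded open interval. Let $v\in L^\infty(U\times J)$ with $\int_J\varrho(v;U)\,dt<\infty$. We call $v$ a \emph{supersolution in $V\times J$ relative to $U$} if
\[
-\iint v\,\partial_t\varphi\,dx\,dt+\int_J\mathcal E_U(v,\varphi)\,dt\ge0
\]
for all $\varphi\ge0$ compactly supported in $V\times J$, with $\varphi,\partial_t\varphi$ bounded and $\int_J\varrho(\varphi;U)\,dt<\infty$. A \emph{regular time} is a Lebesgue point of $t\mapsto v(\cdot,t)\in L^1(V)$. Almost every time is regular.

Constants $\kappa\in(0,1)$ and $L_1\ge1$, depending only on the data, will be fixed in Section~\ref{sec3}. Consider a finite even measure $\mu$, a symmetric $G$ satisfying \eqref{G1}, and an open set $U\supset B_4$. We call $(\mu,G,U)$ \emph{normalized} if there is an even Borel function $F>0$ on $\Sp$ such that $d\pi=F\,d\mu$ satisfies
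\begin{equation}\label{N1}
\pi(\Sp)\le1,\qquad\pi(\{\theta:|e\cdot\theta|\ge\kappa\})\ge\kappa\quad\text{for all }e\in\Sp,
\end{equation}
and, for all $x\in B_4$ and $\theta\in\Sp$,
\begin{align}
L_1^{-1}G(x,r\theta,r^{s^+})\le F(\theta)&\le L_1G(x,r\theta,r^{s^-})&&\text{if }0<r\le1,\label{N2}\\
G(x,r\theta,1)&\le L_1r^{-s^-}F(\theta)&&\text{if }r\ge1,\ x+r\theta\in U.\label{N3}
\end{align}
For normalized triples we do not assume \eqref{mu} or \eqref{G2}--\eqref{G4}, and no constant will depend on $U$.

Set $\Gamma\psi(x)=\int_{\{x+h\in U\}}G(x,h,|\delta_h\psi|)\,d\nu(h)$. For a normalized triple, $G(x,r\theta,r)\le L_1r^{(1-s^+)p^-}F(\theta)$ when $r\le1$. Together with \eqref{N3} this gives
\begin{equation}\label{cutoff}
|\delta_h\psi|\le b\min\{|h|,1\}\quad\Longrightarrow\quad\Gamma\psi\le c\max\{b^{p^-},b^{p^+}\}\ \text{ in }B_4 .
\end{equation}

\subsection{Inequalities}
In this subsection $(\mu,G,U)$ is normalized.

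\begin{lemma}\label{lembasis}
Every Borel set $Z\subset\Sp$ with $\pi(\Sp\setminus Z)<\kappa$ contains vectors $\theta_1,\dots,\theta_n$ with $|\det(\theta_1,\dots,\theta_n)|\ge\kappa^n$. The inverse of this matrix has norm at most $c$.
\end{lemma}

\begin{proof}
Given $\theta_1,\dots,\theta_{i-1}$, take $e\in\Sp$ orthogonal to them. By \eqref{N1} there is $\theta_i\in Z$ with $|e\cdot\theta_i|\ge\kappa$. Thus each vector has distance at least $\kappa$ from the span of its predecessors. The last claim follows from Cramer's rule.
\end{proof}

The next lemma adapts the reduction to constant powers in \cite[Section 2]{Ok}, which builds on \cite{Co}.

\begin{lemma}\label{lemSP}
Let $s_0=s^-/2$, and let $w\in L^\infty(B_4)$ with $\varrho(w;B_4)<\infty$.
\begin{itemize}
\item[(a)] If $w\ge0$ and $w=0$ outside $B_2$, then
\[
\int w\,dx\le c\,|\{w>0\}|^{s_0/n}\big(\varrho(w;B_4)+|\{w>0\}|\big).
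\]
\item[(b)] There is $\rho_0\in(0,\frac12]$, depending only on the data, such that for all $\lambda\in(0,1]$
\[
\min_{b\in\R}\int_{B_{\rho_0}}|w-b|\,dx\le c\lambda+c\lambda^{1-p^+}\varrho(w;B_4).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in B_4$ and $r\le1$. If $\xi\ge\lambda r^{s^-}$, then \eqref{G1} and \eqref{N2} give $G(x,r\theta,\xi)\ge\xi\,g(x,r\theta,\lambda r^{s^-})\ge L_1^{-1}\lambda^{p^+-1}F(\theta)\xi r^{-s^-}$. Hence, for all $\xi\ge0$,
\[
F(\theta)\,\xi r^{-s_0}\le\lambda r^{s_0}F(\theta)\mathbf 1_{\{\xi>0\}}+L_1\lambda^{1-p^+}G(x,r\theta,\xi).
\]
Put $D_\theta=\int_0^1\int_{B_3}|\delta_{r\theta}w|\,dx\,r^{-1-s_0}dr$ and $D=\int_\Sp D_\theta\,d\pi$. Integrating, we get
\begin{equation}\label{lower}
D\le c\lambda|B_4\cap\{w\ne0\}|+c\lambda^{1-p^+}\varrho(w;B_4).
\end{equation}
By Chebyshev's inequality, Lemma~\ref{lembasis} applies to $Z=\{D_\theta\le2D/\kappa\}$. The resulting basis satisfies
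\begin{equation}\label{line}
\fint_0^\rho\int_{B_3}|\delta_{r\theta_i}w|\,dx\,dr\le c\rho^{s_0}D\qquad(0<\rho\le1).
\end{equation}
Let $P_\rho=\{\sum_ir_i\theta_i:0<r_i<\rho\}$.

(a) Extend $w$ by zero and let $A=\{w>0\}$. We may assume $|A|>0$. Choose $\rho$ with $|P_\rho|=2|A|$. Then $\rho\le c|A|^{1/n}\le N$ for an integer $N$ depending only on the data. In \eqref{line} we may replace $B_3$ by $\R^n$. Since $\|\delta_{h}w\|_{L^1}\le N\|\delta_{h/N}w\|_{L^1}$, the resulting bound holds for all $\rho\le N$. Moving along one $\theta_i$ at a time, we obtain $\fint_{P_\rho}\|\delta_zw\|_{L^1}dz\le c\rho^{s_0}D$. Therefore
\[
\int w\,dx=\int_A\fint_{P_\rho}\big(\delta_zw(x)+w(x+z)\big)\,dz\,dx\le c\rho^{s_0}D+\frac12\int w\,dx .
\]
Now use \eqref{lower} with $\lambda=1$.

(b) By Lemma~\ref{lembasis}, $P_{1/n}\subset B_1$ contains a ball $B_{2\rho_0}(z_0)$ with $\rho_0=\rho_0(n,\kappa)$. Moving again along one $\theta_i$ at a time,
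\[
\int_{B_{\rho_0}}\int_{B_{\rho_0}(z_0)}|w(x)-w(y)|\,dy\,dx\le\int_{P_{1/n}}\int_{B_1}|\delta_zw|\,dx\,dz\le cD .
\]
Take for $b$ the mean of $w$ on $B_{\rho_0}(z_0)$ and use \eqref{lower}.
\end{proof}

We also need two classical facts; see \cite[Chapter 2, Lemma 4.7]{LU} and \cite[2.8.4]{Fe}.

\begin{lemma}\label{lemclassical}
{\rm(a)} Let $0\le Y_{i+1}\le b_1b_2^iY_i^{1+\epsilon}$ with $b_1,\epsilon>0$ and $b_2>1$. If $0\le Y_0\le b_1^{-1/\epsilon}b_2^{-1/\epsilon^2}$, then $Y_i\to0$.

{\rm(b)} A family of nonempty open subsets of a bounded set in $\R^n$ has a countable disjoint subfamily such that every member $O$ of the family meets a member $O'$ of the subfamily with $\diam O\le2\diam O'$.
\end{lemma}

\section{\bf Intrinsic ellipsoids}\label{sec3}

We return to the assumptions of Theorem~\ref{mainthm}. An \emph{ellipsoid} is a set $E=MB_1$ with $M$ an invertible matrix. Let $\mu_M$ be the image of $\mu$ under $\theta\mapsto M^{-1}\theta/|M^{-1}\theta|$. Since $dr/r$ is dilation invariant, the image of $\nu$ under $M^{-1}$ is $r^{-1}dr\,d\mu_M$. Fix
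\[
d_1=2(2L)^{1/s^-},\qquad d_0=\tfrac12d_1^{1-n},\qquad\kappa=\min\{d_0/d_1,\ d_0^{p^+}/(2L)\}.
\]
Let $F>0$ be an even Borel function on $\R^n\setminus\{0\}$, bounded on $\Sp$, such that
\begin{equation}\label{scal}
L^{-1}\lambda^{-s^-}F(h)\le F(\lambda h)\le L\lambda^{-p^+}F(h)\qquad(0<\lambda\le1).
\end{equation}
Define
\[
\Phi_F(E)=\int_\Sp F(M\theta)\,d\mu_M(\theta),\qquad\Psi_F(E)=\inf_{e\in\Sp}\int_{\{|e\cdot\theta|\ge\kappa\}}F(M\theta)\,d\mu_M(\theta).
\]
These do not depend on the choice of $M$. Equivalently, $\Phi_F(E)=\int F(r_E(\theta)\theta)\,d\mu(\theta)$, where $r_E(\theta)\theta\in\partial E$ and $r_E(\theta)>0$. Replacing $(F,\mu)$ by $(F\circ M,\mu_M)$ and each ellipsoid $E'$ by $M^{-1}E'$ preserves \eqref{scal}, $\Phi$ and $\Psi$.

\begin{lemma}\label{lemJohn}
{\rm(a)} If $\Phi_F(E')\le b\,\Psi_F(E)$, then $E\subset c\max\{b^{1/s^-},b^{1/p^+}\}E'$.

{\rm(b)} For every $m>0$ there is an ellipsoid $E$ with $\kappa m\le\Psi_F(E)\le\Phi_F(E)\le m$.
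\end{lemma}

\begin{proof}
(a) We may assume $E=B_1$. Let $d$ be the shortest semiaxis of $E'$ and $e$ its direction. If $|e\cdot\theta|\ge\kappa$, then $r_{E'}(\theta)\le d/\kappa$. By \eqref{scal},
\[
\Phi_F(E')\ge L^{-1}\min\{(\kappa/d)^{s^-},(\kappa/d)^{p^+}\}\Psi_F(E).
\]
This bounds $1/d$ as required, and $E\subset d^{-1}E'$.

(b) Let $\mathcal A$ be the family of ellipsoids with $\Phi_F\le m$. It contains all large balls. The measure $F\,d\mu$ on $\Sp$ is not concentrated on a hyperplane, so it satisfies \eqref{mu} with some positive constant. The computation in (a), with this constant in place of $\kappa$, bounds the semiaxes of members of $\mathcal A$ from below. So there is $E\in\mathcal A$ with $|E|<2\inf_{E'\in\mathcal A}|E'|$. We may assume $E=B_1$.

Suppose that $\int_{\{|e\cdot\theta|\ge\kappa\}}F\,d\mu<\kappa m$ for some $e$. Let $E'$ have semiaxis $d_0$ in the direction $e$ and semiaxes $d_1$ in $e^\perp$, so that $|E'|=|E|/2$. We have $r_{E'}\ge d_0$ everywhere. If $|e\cdot\theta|<\kappa$, then $r_{E'}(\theta)^{-2}\le d_1^{-2}+\kappa^2d_0^{-2}\le2d_1^{-2}$, so $r_{E'}(\theta)\ge d_1/2$. Hence
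\[
\Phi_F(E')\le L(d_1/2)^{-s^-}m+Ld_0^{-p^+}\kappa m\le m .
\]
Thus $E'\in\mathcal A$, which contradicts the choice of $E$.
\end{proof}

Fix an open set $\Omega'\Subset\Omega$. For $\omega\in(0,1]$ put
\[
r_0=\tfrac18\min\{1,\dist(\Omega',\partial\Omega)\},\qquad\ell_\omega=(r_0\omega)^{1/\vartheta}.
\]
Conditions \eqref{G2}--\eqref{G4} apply to $(x,h,\omega)$ when $\dist(x,\Omega')\le r_0$ and $|h|\le\ell_\omega$. In this range $G(x,\cdot,\omega)$ satisfies \eqref{scal}, by \eqref{G1} and \eqref{G2}. For $x\in\Omega'$ define
\[
F_{x,\omega}(h)=G(x,h,\omega)+G(x,-h,\omega)\quad\text{if }|h|\le\ell_\omega,
\]
and $F_{x,\omega}(h)=(\ell_\omega/|h|)^{s^-}F_{x,\omega}(\ell_\omega h/|h|)$ otherwise. This function satisfies \eqref{scal} for all $h$. For $\tau>0$, let $E(x,\omega,\tau)$ be an ellipsoid given by Lemma~\ref{lemJohn}(b) for $F_{x,\omega}$ and $m=\omega^2/\tau$.

We call $(\omega,\tau)$ \emph{admissible} if
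\[
0<\tau\le\tau_*\quad\text{and}\quad\tau^{\alpha_0}\le\omega\le1,\qquad\text{where }\alpha_0=\vartheta^2/(8p^+).
\]

\begin{lemma}\label{lemgeo}
There is $\tau_*\in(0,1)$, depending on the data, $G$, $\Omega'$ and $\Omega$, with the following properties. Let $(\omega,\tau)$ be admissible, $x\in\Omega'$, $E=E(x,\omega,\tau)$ and $|y-x|\le6\diam E$. Let $0<\gamma\le1$.
\begin{itemize}
\item[(i)] $B_{\tau^{3/s^-}}\subset E\subset B_{\tau^{1/(2p^+)}}$ and $\tau^{1/(4p^+)}\le\ell_{\omega/2}^{1/\vartheta}\le\ell_{\omega/2}$.
\item[(ii)] $c^{-1}F_{x,\omega}(h)\le G(y,h,\omega)\le cF_{x,\omega}(h)$ for $h\in\partial E$.
\item[(iii)] If $y\in\Omega'$ and $\omega/2\le\omega'\le\omega$, then $E(y,\omega',\gamma\tau)\subset c\gamma^{1/p^+}E$.
\item[(iv)] If $y\in\Omega'$, then $E\subset c\gamma^{-1/s^-}E(y,\omega,\gamma\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $C$ has the same dependence as $\tau_*$, and we decrease $\tau_*$ as needed.

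(i) The second claim follows from $\ell_{\omega/2}^{1/\vartheta}\ge C^{-1}\tau^{1/(8p^+)}$. Applying \eqref{scal} to $G(x,\cdot,1)$ and then using \eqref{G1}, we find
\[
C^{-1}\omega^{p^+}|h|^{-s^-}\le F_{x,\omega}(h)\le C|h|^{-p^+}\qquad(|h|\le\ell_\omega).
\]
For $r=(\tau/\omega^2)^{1/p^+}\le\tau^{3/(4p^+)}$ this gives $\Phi_{F_{x,\omega}}(B_r)\le C\omega^2/\tau$. By Lemma~\ref{lemJohn}(a), $E\subset B_{Cr}\subset B_{\tau^{1/(2p^+)}}$.

Let $d$ be the shortest semiaxis of $E$. By \eqref{mu}, $r_E\le d/\kappa_0$ on a set of $\mu$-measure at least $\kappa_0$. So there is $h_0\in\partial E$ with
\begin{equation}\label{h0}
|h_0|\le d/\kappa_0,\qquad F_{x,\omega}(h_0)\le\omega^2/(\kappa_0\tau).
\end{equation}
It follows that $d^{s^-}\ge C^{-1}\tau\omega^{p^+}\ge C^{-1}\tau^2\ge\tau^3$.

(ii) By (i), $r=|h_0|^\vartheta\le\ell_\omega$. Then \eqref{G3} and \eqref{h0} give $\Phi_{F_{x,\omega}}(B_r)\le c\,\omega^2/\tau$, now with a constant depending only on the data. By Lemma~\ref{lemJohn}(a),
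\[
\diam E\le c\,d^\vartheta\le c|h|^\vartheta\quad\text{for all }h\in\partial E.
\]
So the segment from $x$ to $y$ splits into at most $c$ pieces of length at most $|h|^\vartheta$. For small $\tau_*$ it stays within distance $r_0$ of $\Omega'$. Applying \eqref{G4} to each piece, in both directions, shows that $G(y,h,\omega)$ and $G(x,h,\omega)$ are comparable. The case $y=x-h$ shows the same for $G(x,-h,\omega)=G(x-h,h,\omega)$.

(iii) By (i), $E\subset B_{\ell_{\omega'}}$. Hence (ii) gives
\[
\Phi_{F_{y,\omega'}}(E)\le c\,\omega^2/\tau\le c\gamma\,\Psi_{F_{y,\omega'}}(E(y,\omega',\gamma\tau)).
\]
Now apply Lemma~\ref{lemJohn}(a).

(iv) By (ii), $\Psi_{F_{y,\omega}}(E)\ge c^{-1}\omega^2/\tau\ge c^{-1}\gamma\,\Phi_{F_{y,\omega}}(E(y,\omega,\gamma\tau))$. Apply Lemma~\ref{lemJohn}(a) again.
\end{proof}

Let $E(x_0,\omega,\tau)=MB_1$ and fix a time $t_0$. The \emph{rescaling at $(x_0,\omega,\tau)$} is given by
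\[
\tilde v(x,t)=\frac{v(x_0+Mx,t_0+\tau t)}{\omega},\qquad\tilde G(x,h,\xi)=\frac{\tau}{\omega^2}G(x_0+Mx,Mh,\omega\xi),
\]
together with $\tilde a(x,h,t)=a(x_0+Mx,Mh,t_0+\tau t)$, $\tilde\mu=\mu_M$ and $\tilde U=M^{-1}(U-x_0)$. By a change of variables, it takes supersolutions relative to $U$ to supersolutions relative to $\tilde U$. At corresponding times,
\begin{equation}\label{modscale}
\tilde\varrho(\tilde v;B_r)=\frac{\tau}{\omega^2|\det M|}\,\varrho(v;x_0+rMB_1).
\end{equation}

\begin{lemma}\label{lemnorm}
Let $x_0\in\Omega'$, let $(\omega,\tau)$ be admissible, and put $E=E(x_0,\omega,\tau)$. Let $U\supset x_0+4E$ be open with $\diam U\le\ell_\omega$. Then $(\tilde\mu,\tilde G,\tilde U)$ is normalized, with $L_1$ depending only on the data. Moreover, for $R\ge8$ and $x\in x_0+4E$,
\begin{equation}\label{annulus}
\int_{\{x+h\in U\setminus(x_0+RE)\}}g(x,h,\omega)\,d\nu(h)\le cR^{-s^-}\frac\omega\tau .
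\end{equation}
\end{lemma}

\begin{proof}
Take $F(\theta)=\tau\omega^{-2}F_{x_0,\omega}(M\theta)$. Then \eqref{N1} is the defining property of $E$. Let $y\in x_0+4E$. Condition \eqref{N2} follows from \eqref{G2} at $(y,M\theta,\omega)$ with $\lambda=r$, and Lemma~\ref{lemgeo}(ii).

If $r\ge1$ and $y+rM\theta\in U$, then $|rM\theta|\le\ell_\omega$. So \eqref{scal} gives $G(y,rM\theta,\omega)\le Lr^{-s^-}G(y,M\theta,\omega)$, and \eqref{N3} follows. The jumps in \eqref{annulus} have rescaled length at least $R/2$, so \eqref{annulus} results from integrating \eqref{N3}.
\end{proof}

\section{\bf Caccioppoli and supremum estimates}\label{sec4}

In this section and the next, $(\mu,G,U)$ is normalized, $J=(-1,0)$, and $v\ge0$ on $U\times J$ is a supersolution in $B_4\times J$ relative to $U$. A \emph{barrier} is a Lipschitz function $\psi\ge0$ on $\R^n\times\bar J$ that vanishes for $|x|\ge2$. For $k\ge0$ we put
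\[
w_k=(\psi-v-k)_+ .
\]
Since $v\ge0$, this function vanishes outside $B_2\times J$.

\begin{lemma}\label{lemcaccio}
Let $w=w_k$. For all regular times $t_1<t_2$,
\[
\begin{split}
\frac12\int w^2(x,t_2)\,dx&+\frac1c\int_{t_1}^{t_2}\bigg[\varrho(w;U)+\iint_{\mathcal D_U}g(|\delta_hv|)|\delta_hw|\,d\nu\,dx\bigg]dt\\
&\le\frac12\int w^2(x,t_1)\,dx+\int_{t_1}^{t_2}\int_{\{w>0\}}\big(w\,\partial_t\psi+c\,\Gamma\psi\big)\,dx\,dt .
\end{split}
\]
\end{lemma}

\begin{proof}
Let $S_\epsilon$ denote convolution in time with an even mollifier, and let $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$. For small $\epsilon$ put $w^\epsilon=(\psi-S_\epsilon v-k)_+$ and $\varphi_\epsilon=S_\epsilon(\chi w^\epsilon)$. Since $G$ does not depend on $t$, Jensen's inequality gives, for almost every $(x,h)$,
\begin{equation}\label{dom}
\int_JG(|\delta_h\varphi_\epsilon|)\,dt\le c\int_J\big(G(|\delta_h\psi|)+G(|\delta_hv|)\big)\,dt .
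\end{equation}
The right-hand side is integrable over $\mathcal D_U$, because $\varrho(\psi;U)\le2\int_{B_2}\Gamma\psi\,dx$ and \eqref{cutoff} holds. So $\varphi_\epsilon$ is a test function. The time term is
\[
-\iint v\,\partial_t\varphi_\epsilon=\iint\chi w^\epsilon\,\partial_tS_\epsilon v=\iint\chi w^\epsilon\partial_t\psi+\frac12\iint\chi'(w^\epsilon)^2 .
\]
For almost every $(x,h)$, we have $\delta_h\varphi_\epsilon\to\chi\delta_hw$ in $L^1(J)$, and $g(|\delta_hv|)$ is bounded in $t$. By \eqref{young} and \eqref{dom}, dominated convergence in $(x,h)$ applies to the nonlocal term. Letting $\epsilon\to0$ and then $\chi\to\mathbf 1_{(t_1,t_2)}$, we obtain
\begin{equation}\label{chain}
\frac12\int w^2\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\int w\,\partial_t\psi\,dx\,dt+\int_{t_1}^{t_2}\mathcal E_U(v,w)\,dt .
\end{equation}

At each point, $\delta_hw=\lambda(\delta_h\psi-\delta_hv)$ for some $\lambda\in[0,1]$. Suppose first that $|\delta_hv|>|\delta_h\psi|$. Then $\sgn(\delta_hv)\delta_hw=-|\delta_hw|$. Also $|\delta_hw|\le2|\delta_hv|$, so $G(|\delta_hw|)\le c\,g(|\delta_hv|)|\delta_hw|$. If instead $|\delta_hv|\le|\delta_h\psi|$, both $G(|\delta_hw|)$ and $g(|\delta_hv|)|\delta_hw|$ are at most $c\,G(|\delta_h\psi|)$. In either case
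\[
\begin{split}
a\,g(|\delta_hv|)\sgn(\delta_hv)\delta_hw\le&-c^{-1}\big(G(|\delta_hw|)+g(|\delta_hv|)|\delta_hw|\big)\\
&+c\,G(|\delta_h\psi|)\big(\mathbf 1_{\{w(x)>0\}}+\mathbf 1_{\{w(x+h)>0\}}\big).
\end{split}
\]
Insert this into \eqref{chain}. By symmetry the two indicator functions contribute equally, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemsup}
Let $\psi\le1$ be a barrier vanishing for $t$ near $-1$. Suppose that $|\partial_t\psi|+\Gamma\psi\le H$ in $B_2\times J$, where $H\ge1$. Let $A_k$ be the space-time measure of $\{w_k>0\}$, and let $\beta=s_0/(n+2s_0)$. Then, for every $k\ge0$,
\[
\psi-v\le k+cHA_k^\beta\quad\text{a.e. in }U\times J .
\]
\end{lemma}

\begin{proof}
For every $l\ge0$, Lemma~\ref{lemcaccio} gives $\sup_t\int w_l^2\,dx+\int_J\varrho(w_l;U)\,dt\le cHA_l$. Thus $|\{w_{l+d}(\cdot,t)>0\}|\le cd^{-2}HA_l$ for $d>0$ and almost every $t$. Put $\epsilon=s_0/n$. By Lemma~\ref{lemSP}(a),
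\[
d\,A_{l+2d}\le\iint w_{l+d}\,dx\,dt\le c\,d^{-2\epsilon}(HA_l)^{1+\epsilon}.
\]
For $K>0$, the numbers $Y_i=A_{k+K(1-2^{-i})}$ therefore satisfy
\[
Y_{i+1}\le cK^{-1-2\epsilon}H^{1+\epsilon}\,2^{(1+2\epsilon)i}\,Y_i^{1+\epsilon}.
\]
By Lemma~\ref{lemclassical}(a), $Y_i\to0$ if $K^{1+2\epsilon}\ge cH^{1+\epsilon}A_k^\epsilon$. This holds when $K\ge cHA_k^\beta$.
\end{proof}

\section{\bf Expansion of positivity}\label{sec5}

We first pass from integral information at one time to a pointwise bound at later times.

\begin{lemma}\label{lemseed}
There are $t_*,\epsilon_*\in(0,\frac12)$, depending only on the data, with the following property. If $-t_*$ is a regular time and
\[
\int_{B_{\rho_0}}\big(\tfrac12-v(x,-t_*)\big)_+dx\le\epsilon_*,
\]
then $v\ge\frac18$ a.e. in $B_{\rho_0/4}\times(-t_*/2,0)$.
\end{lemma}

\begin{proof}
Let $\psi_1\le\frac12$ be a time independent barrier that equals $\frac12$ on $B_{\rho_0/2}$, vanishes outside $B_{\rho_0}$, and satisfies $|\nabla\psi_1|\le c$. Let $Y_k$ be the measure of $\{\psi_1-v>k,\ t>-t_*\}$. Lemma~\ref{lemcaccio} with $t_1=-t_*$ and \eqref{cutoff} give, for a constant $c_1\ge1$,
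\[
d^2\,Y_{k+d}\le\int_{-t_*}^0\int(\psi_1-v-k)_+^2\,dx\,dt\le t_*(\epsilon_*+c_1Y_k).
\]
For $d=\sqrt{2c_1t_*}$ this implies $Y_{k+d}\le\frac12(\epsilon_*+Y_k)$. Iterating, $Y_{1/4}\le\epsilon_*+c\,2^{-1/(4d)}$.

Next let $\psi_2\le\frac14$ be a barrier that equals $\frac14$ on $B_{\rho_0/4}\times(-t_*/2,0)$ and vanishes outside $B_{\rho_0/2}\times(-t_*,0]$, with $|\nabla\psi_2|\le c$ and $|\partial_t\psi_2|\le c/t_*$. The set $\{\psi_2>v\}$ has measure at most $Y_{1/4}$. By Lemma~\ref{lemsup} with $k=0$,
\[
\psi_2-v\le\frac c{t_*}\Big(\epsilon_*+2^{-1/(4\sqrt{2c_1t_*})}\Big)^\beta .
\]
Choose first $t_*$ and then $\epsilon_*$ so small that the right-hand side is at most $\frac18$.
\end{proof}

The next lemma is where the mixed term in Lemma~\ref{lemcaccio} is used. The level drops in its proof, but the equation is not rescaled.

\begin{lemma}\label{lemjump}
For every $\rho\in(0,\frac12]$ there is $\rho'\in(0,\rho]$, depending only on the data and $\rho$, with the following property. If $v\ge\rho$ a.e. in $B_\rho(y)\times(-\rho,0)$ for some $y\in B_1$, then $v\ge\rho'$ a.e. in $B_{\rho'}\times(-\rho',0)$.
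\end{lemma}

\begin{proof}
Constants $C$ depend only on the data and $\rho$.

\textit{Step 1 (A chain of jumps).}
Let $c_2$ be the bound for the inverse matrix in Lemma~\ref{lembasis}. Fix an integer $N_0\ge2nc_2$, and put $N=nN_0$ and $\varsigma_j=8^{-j}\rho$. Cover $\Sp$ by $N_1\le C$ Borel sets of diameter less than $\varsigma_N$, and let
\[
Z=\{\theta\in\Sp:\pi(\Sp\cap B_{\varsigma_N}(\theta))\ge\kappa/(2N_1)\}.
\]
Each covering set that meets $\Sp\setminus Z$ has $\pi$-measure less than $\kappa/(2N_1)$. Hence $\pi(\Sp\setminus Z)\le\kappa/2$. Moreover $Z=-Z$. By Lemma~\ref{lembasis} we can write $y=\sum_i\lambda_i\theta_i$ with $\theta_i\in Z$ and $0\le\lambda_i\le c_2$.

Starting from $y$, subtract the vectors $\lambda_i\theta_i/N_0$ in cyclic order. This gives points $y=y_0,y_1,\dots,y_N=0$ in $B_{3/2}$ with
\[
y_j=y_{j+1}+r_j\theta^j,\qquad0\le r_j\le\tfrac12,\qquad\theta^j\in Z .
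\]
We claim that
\begin{equation}\label{ind}
v\ge m_j\quad\text{a.e. in }Q_j:=B_{\varsigma_j}(y_j)\times(-\varsigma_j,0),
\end{equation}
with $m_j\in(0,1)$ depending only on the data and $\rho$. This holds for $j=0$, and the case $j=N$ proves the lemma. Assume it for some $j<N$.

\textit{Step 2 (Exponential decay).}
Let $0\le\zeta\le1$ equal $1$ on $Q_{j+1}$ and vanish outside $B_{\varsigma_j/4}(y_{j+1})\times(-\varsigma_j,0]$, with Lipschitz constant at most $C$. Take $\psi=b\zeta$ with $0<b\le m_j/2$. By \eqref{cutoff},
\[
|\partial_t\psi|\le Cb,\qquad\Gamma\psi\le Cb^{p^-}\quad\text{in }B_2\times J .
\]
Suppose that $w_k(x,t)>0$, so that $v(x,t)<m_j/2$. Consider the jumps $h=r\theta$ with
\[
r_j+\varsigma_j/8<r<r_j+\varsigma_j/4,\qquad|\theta-\theta^j|<\varsigma_N .
\]
For these, $r<1$ and $(x+h,t)\in Q_j$. So, outside a null set, $w_k(x+h,t)=0$ and $|\delta_hv|\ge m_j/2$. By \eqref{G1} and \eqref{N2},
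\[
g(x,h,m_j/2)\ge G(x,h,r^{s^-}m_j/2)\ge L_1^{-1}(m_j/2)^{p^+}F(\theta).
\]
Integrating over these jumps and using $\theta^j\in Z$, we find for almost every $t$
\[
\iint_{\mathcal D_U}g(|\delta_hv|)|\delta_hw_k|\,d\nu\,dx\ge C^{-1}\int w_k\,dx .
\]
For small $b$, this term absorbs $w_k\partial_t\psi$ in Lemma~\ref{lemcaccio}. With $A_k$ as in Lemma~\ref{lemsup}, we obtain
\[
d\,A_{k+d}\le\iint w_k\,dx\,dt\le C_1b^{p^-}A_k\qquad(k\ge0,\ d>0).
\]
Taking $d=2C_1b^{p^-}$ and iterating gives $A_{b/4}\le c\,2^{-b^{1-p^-}/(8C_1)}$.

\textit{Step 3 (The pointwise bound).}
For small $b$, Lemma~\ref{lemsup} applies with $H=1$ and $k=b/4$. It yields
\[
\psi-v\le\frac b4+c\,2^{-\beta b^{1-p^-}/(8C_1)}.
\]
Since $p^->1$, we can fix $b$, depending only on the data and $\rho$, so that the right-hand side is at most $b/2$. Then \eqref{ind} holds for $j+1$ with $m_{j+1}=b/2$.
\end{proof}

\section{\bf H\"older continuity}\label{sec6}

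Let $u$ be as in Theorem~\ref{mainthm}. We use the notation of Section~\ref{sec3}, and begin with one step of oscillation decay.

\begin{lemma}\label{lemosc}
There is $\eta\in(0,\frac14]$, depending only on the data, with the following property. Let $(\omega,\tau)$ be admissible, $x_0\in\Omega'$, $E=E(x_0,\omega,\tau)$ and $J=(t_0-\tau,t_0)\Subset I$. Let $U$ be open, with $x_0+4E\subset U\subset\Omega'$ and $\diam U\le\ell_\omega$. Put
\[
H(t)=\sup_{x\in x_0+4E}\bigg(|f(x,t)|+\Lambda\int_{\{x+h\notin U\}}g(x,h,|\delta_hu|)\,d\nu(h)\bigg).
\]
If $\osc_{U\times J}u\le\omega$ and $\int_JH\,dt\le\eta\omega$, then
\[
\osc_{(x_0+\eta E)\times(t_0-\eta\tau,t_0)}u\le(1-\eta)\omega .
\]
\end{lemma}

\begin{proof}
Until the last step we use only $\eta\le1$.

\textit{Step 1 (Two supersolutions).}
After adding a constant, $0\le u\le\omega$ in $U\times J$. Define
\[
v_1=u+\int_{t_0-\tau}^tH,\qquad v_2=\omega-u+\int_{t_0-\tau}^tH .
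\]
For $\varphi\ge0$ supported in $x_0+4E$, symmetry gives
\[
\Big|\mathcal E_{\R^n}(u,\varphi)-\mathcal E_U(u,\varphi)-\int f\varphi\,dx\Big|\le H(t)\int\varphi\,dx .
\]
By \eqref{weak}, $v_1$ and $v_2$ are supersolutions in $(x_0+4E)\times J$ relative to $U$. They take values in $[0,2\omega]$.

Rescale $v_1$ at $(x_0,\omega,\tau)$, using Lemma~\ref{lemnorm}. Apply Lemma~\ref{lemcaccio} with $k=0$ and a fixed time independent barrier equal to $3$ on $B_1$. On $B_1$ we have $w_0=3-\tilde v_1$, so \eqref{cutoff} and \eqref{modscale} give
\begin{equation}\label{energy}
\int_J\varrho(u;x_0+E)\,dt\le c\,\omega^2|E| .
\end{equation}

\textit{Step 2 (Choice of a time).}
By Lemma~\ref{lemgeo}(iii) there is $\gamma_1\in(0,1)$, depending only on the data, such that $E(y,\omega,\gamma\tau)\subset\frac18E$ for $\gamma\le\gamma_1$ and $y\in x_0+\frac12E$. Let $N\ge1$, to be chosen, and put $\gamma_0=e^{-N}\gamma_1$.

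In \eqref{energy} substitute $t=t_0-t_*\gamma\tau$, with $t_*$ from Lemma~\ref{lemseed}. Since $\int_{\gamma_0}^{\gamma_1}d\gamma/\gamma=N$, there is $\gamma\in(\gamma_0,\gamma_1)$ such that $\bar t=t_0-t_*\gamma\tau$ is a regular time for $v_1$ and $v_2$, and
\begin{equation}\label{goodtime}
\gamma\tau\,\varrho(u(\cdot,\bar t);x_0+E)\le\frac cN\,\omega^2|E| .
\end{equation}

\textit{Step 3 (Choice of a place).}
For $y\in x_0+\frac12E$ write $E_y=E(y,\omega,\gamma\tau)$. The pair $(\omega,\gamma\tau)$ is admissible, and $y+4E_y\subset x_0+E$. Let $\{y_i+4E_{y_i}\}$ be the disjoint subfamily of these sets given by Lemma~\ref{lemclassical}(b).

Each $y+4E_y$ meets some $y_i+4E_{y_i}$ with $\diam E_y\le2\diam E_{y_i}$. Then $|y-y_i|\le6\diam E_{y_i}$, so Lemma~\ref{lemgeo}(iii) gives $E_y\subset cE_{y_i}$. Hence $y\in y_i+cE_{y_i}$, and therefore $|E|\le c\sum_i|E_{y_i}|$. By disjointness and \eqref{goodtime}, some $y=y_i$ satisfies
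\begin{equation}\label{goodplace}
\frac{\gamma\tau}{\omega^2|E_y|}\,\varrho(u(\cdot,\bar t);y+4E_y)\le\frac cN .
\end{equation}

\textit{Step 4 (Positivity in a small cylinder).}
Rescale at $(y,\omega,\gamma\tau)$, keeping the same $U$ and $t_0$. The new triple is normalized by Lemma~\ref{lemnorm}, with constants independent of $\gamma$, and $\bar t$ becomes $-t_*$. Use \eqref{modscale}, \eqref{goodplace} and Lemma~\ref{lemSP}(b) with $\lambda=N^{-1/p^+}$. For some $b\in\R$ we get
\[
\int_{B_{\rho_0}}|\tilde u(x,-t_*)-b|\,dx\le cN^{-1/p^+}.
\]
Fix $N$, depending only on the data, so that this is at most $\epsilon_*$.

If $b\ge\frac12$, then $(\frac12-\tilde v_1)_+\le|\tilde u-b|$. If $b<\frac12$, then $(\frac12-\tilde v_2)_+\le|\tilde u-b|$. By Lemma~\ref{lemseed}, one function $v\in\{v_1,v_2\}$ satisfies
\[
v\ge\omega/8\quad\text{a.e. in }\big(y+\tfrac{\rho_0}4E_y\big)\times\big(t_0-\tfrac12t_*\gamma_0\tau,\,t_0\big).
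\]

\textit{Step 5 (Conclusion).}
By Lemma~\ref{lemgeo}(iv), $E_y\supset c^{-1}\gamma_0^{1/s^-}E$. So the rescaling of $v$ at $(x_0,\omega,\tau)$ satisfies the hypothesis of Lemma~\ref{lemjump}, with $\rho$ depending only on the data. Hence $v\ge\rho'\omega$ a.e. in $(x_0+\rho'E)\times(t_0-\rho'\tau,t_0)$.

Set $\eta=\rho'/2$. Since $\int_JH\,dt\le\eta\omega$, in this cylinder we have $u\ge\eta\omega$ if $v=v_1$, and $u\le(1-\eta)\omega$ if $v=v_2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mainthm}}]
Let $\Omega'\times I'\Subset\Omega\times I$ be an open cylinder. Assume first that $\osc_{\Omega'\times I'}u\le1$. Let $(x_0,t_0)$ range over a compact subset of $\Omega'\times I'$. All choices below are uniform on this set.

\textit{Step 1 (The cylinders).}
For parameters $R\ge8$, $\sigma$, $\tau_0$ and $j_0\ge1$, chosen in this order, put
\[
\tau_j=\sigma^j\tau_0,\qquad\omega_j=(1-\eta)^{(j-j_0)_+},\qquad E_j=E(x_0,\omega_j,\tau_j),
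\]
\[
U_j=x_0+RE_j,\qquad J_j=(t_0-\tau_j,t_0).
\]
The number $R$ depends only on the data and is fixed in Step 2. With $c$ from Lemma~\ref{lemgeo}(iii), choose $\sigma\le\eta$ so that
\[
cR\sigma^{1/p^+}\le\eta,\qquad\sigma^{\alpha_0}\le\tfrac12,\qquad\sigma^{1-1/q}\le\tfrac12 .
\]
For $\tau_0\le\tau_*$, all pairs $(\omega_j,\tau_j)$ are then admissible, and
\begin{equation}\label{nested}
U_{j+1}\times J_{j+1}\subset(x_0+\eta E_j)\times(t_0-\eta\tau_j,t_0).
\end{equation}
By Lemma~\ref{lemgeo}(i), we can fix $\tau_0$, independently of $j_0$, so that $U_0\times J_0\subset\Omega'\times I'$ and
\begin{equation}\label{diam}
\diam U_{j-1}\le2R(\tau_j/\sigma)^{1/(2p^+)}\le\tau_j^{1/(4p^+)}\le\ell_{\omega_j}\qquad(j\ge1).
\end{equation}
We claim that
\begin{equation}\label{decay}
\osc_{U_j\times J_j}u\le\omega_j\quad\text{for all }j\ge0 .
\end{equation}
This is clear for $j\le j_0$. Assume it for all indices up to some $j\ge j_0$.

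\textit{Step 2 (Tail estimates).}
As in \cite{Ok}, each annulus is estimated at its own scale. Let $x\in x_0+4E_j$, $t\in J_j$ and $1\le i\le j$. If $x+h\in U_{i-1}\setminus U_i$, then $|\delta_hu|\le\omega_{i-1}\le2\omega_i$ outside a null set. By \eqref{diam}, we may use \eqref{annulus} with $(\omega_i,\tau_i)$ and $U=U_{i-1}$. Since $\omega_i/\tau_i\le2^{i-j}\omega_j/\tau_j$,
\[
\Lambda\int_{\{x+h\in U_0\setminus U_j\}}g(|\delta_hu|)\,d\nu\le cR^{-s^-}\sum_{i=1}^j\frac{\omega_i}{\tau_i}\le c_3R^{-s^-}\frac{\omega_j}{\tau_j}.
\]
Here $c_3$ depends only on the data. We fix $R$ so that $c_3R^{-s^-}\le\eta/2$.

If $x+h\notin U_0$, then $h\notin E_0$, so $|h|\ge\bar r:=\tau_0^{3/s^-}$. By \eqref{tail} and H\"older's inequality,
\[
\int_{J_j}\Big(\|f(\cdot,t)\|_{L^\infty(\Omega')}+\Lambda T(t;\Omega',\bar r)\Big)dt\le C\tau_j^{1-1/q}\le C2^{-j}\le C2^{-j_0}\omega_j ,
\]
where $C$ is independent of $j$ and $j_0$. We fix $j_0$ so that $C2^{-j_0}\le\eta/2$.

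Thus Lemma~\ref{lemosc} applies with $(\omega_j,\tau_j)$ and $U=U_j$. By \eqref{nested}, it gives \eqref{decay} for $j+1$.

\textit{Step 3 (Conclusion).}
Define $\alpha_1$ by $\sigma^{\alpha_1}=1-\eta$, and put $\alpha=\alpha_1s^-/3$. From \eqref{decay} and Lemma~\ref{lemgeo}(i),
\[
\osc_{B_r(x_0)\times(t_0-r,t_0)}u\le Cr^\alpha\quad\text{for all small }r,
\]
locally uniformly in $(x_0,t_0)$. Hence $u$ has a representative in $C^{0,\alpha}_{\rm loc}(\Omega'\times I')$.

Finally, suppose that $K=\osc_{\Omega'\times I'}u>1$. Then $u/K$ solves \eqref{PDE} with the same $G$, right-hand side $f/K$, and coefficient
\[
a\,\frac{G(|\delta_hu|)}{K^2G(|\delta_hu|/K)},
\]
understood as $a$ where $\delta_hu=0$. This coefficient is symmetric, and by \eqref{G1} it lies between positive constants depending on $K$. So $u$ has a continuous representative. Every point then has a neighborhood on which the oscillation of $u$ is at most $1$. There the first case applies with the original $\Lambda$, and it gives the exponent $\alpha$.
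\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor}}]
In all three cases, \eqref{G1} and the local bounds on $G(\cdot,\cdot,1)$ are clear. In cases (a) and (b) take $\vartheta=s^-/(2p^+)$. For $|z|=|h|^\vartheta\le\xi\le1$,
\[
G(x,z,\xi)\le C|h|^{-\vartheta p^+}=C|h|^{\vartheta p^+-s^-}\le C\xi^{p^+}G(x,h,1)\le CG(x,h,\xi),
\]
which is \eqref{G3}. In case (b), \eqref{G2} and \eqref{G4} hold with $L=1$ for all $h$ and $\xi$.

In case (a), let $s,p$ be the powers at $(x,x+h)$. Let $s',p'$ be those at $(x,x+\lambda h)$, or at $(x+z,x+z+h)$ with $|z|\le|h|^\vartheta$. These jumps are parallel and lie in $B_{2|h|^\vartheta}(x)$. So \eqref{LH} gives $|s-s'|+|p-p'|\le2c_{LH}/(\vartheta\ln(1/|h|))$. Hence $(\xi/|h|^{s'})^{p'}$ is comparable to $(\xi/|h|^s)^p$ for $|h|\le\xi\le1$. This proves \eqref{G4}. It also proves \eqref{G2}, because
\[
G(x,\lambda h,\lambda^{s^\pm}\xi)=\lambda^{(s^\pm-s')p'}(\xi/|h|^{s'})^{p'} .
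\]

In case (c) take $\vartheta=1$, $s^-=\min\{s_1,s_2\}$ and $s^+=\max\{s_1,s_2\}$. Replace $b(x,x+h)$ in $G(x,h,\xi)$ by $b(x',y')$, where $x'$ and $y'$ are within distance $2|h|$ of $x$. For $\xi,|h|\le1$, the value changes by at most
\[
C|h|^{\alpha_b-s_2p_2}\xi^{p_2}\le C(\xi/|h|^{s_1})^{p_1}.
\]
So the old and new values are comparable. This reduces \eqref{G2}--\eqref{G4} to the case of constant $b$, where they are immediate.

Equation \eqref{axes} is case (b), with $\mu$ the counting measure on $\{\pm e_1,\dots,\pm e_n\}$. We take $s(\pm e_i)=s_i$ and $\phi(\pm e_i,\xi)=\xi^{p_i}$, and use $s_1,p_1$ in all other directions.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{liouville}}]
Now $G$ does not depend on $x$, and \eqref{G2} holds for all $h$ and $\xi$. In Section~\ref{sec3} we may therefore take $\Omega'=\R^n$ and $\ell_\omega=\infty$, and call every pair of positive numbers admissible. Part (ii) of Lemma~\ref{lemgeo} is trivial, and parts (iii) and (iv) follow from it as before. The proofs of Lemma~\ref{lemnorm}, and of Lemma~\ref{lemosc} for bounded $U$, do not use part (i). They remain valid.

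Suppose that $\omega_0=\osc_{\R^n\times(-\infty,0)}u>0$. Take $x_0=0$, any $t_0<0$ and any $\tau_0>0$. Put $\omega_j=(1-\eta)^j\omega_0$, and define $\tau_j,E_j,U_j,J_j$ as above. In the tail estimate, include the index $i=0$ by setting $U_{-1}=\R^n$ and $\omega_{-1}=\omega_0$. No exterior term remains, so \eqref{decay} holds for all $j$.

By Lemma~\ref{lemgeo}(iii), $E_1\supset c^{-1}\tau_1^{1/p^+}E(0,\omega_1,1)$ when $\tau_1\ge1$. Letting $\tau_0\to\infty$ and then $t_0\to0$ in \eqref{decay} with $j=1$, we obtain $\omega_0\le(1-\eta)\omega_0$. This contradiction proves the theorem.
\end{proof}

\end{document}
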